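\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cCFK}{\mathcal{CFK}}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Kos}{Kos}

\title{The $\CFK^\infty$ type of knots of arbitrary height}
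\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The height of a knot measures how far its large Dehn surgeries are from being $L$-spaces. The knot Floer complex was classified in height $0$ by Ozsv\'ath-Szab\'o and in height $2$ by Binns, and Zou found its horizontal and vertical arrows in height $4$. We give an algebraic classification in every height. The complex is a staircase with a bounded number of boxes attached, and its homotopy type is determined by its homology together with one linear functional. We convert this into explicit lists, diagonal arrows included, for a class of knots of unbounded height which contains every knot of height at most $6$. We also show that the general classification contains that of pairs of matrices up to simultaneous conjugation.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a rational homology sphere $Y$ satisfies
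\[
\rank\widehat{\HF}(Y)\geq |H_1(Y;\Z)|,
\]
and $Y$ is an \emph{$L$-space} when the two sides agree. For large surgeries on a knot $K\subset S^3$, the difference between the two sides is an even integer which depends only on $K$. We use Zou's name for it.

\begin{definition}[\cite{Zou}]
A knot $K$ has \emph{height} $m$ if $\rank\widehat{\HF}(S^3_n(K))=n+m$ for some, equivalently every, positive integer $n\geq 2g(K)-1$.
\end{definition}

A knot of small height has a simple knot Floer complex $\CFK^\infty(K)$, an invariant defined by Ozsv\'ath-Szab\'o~\cite{OS04} and Rasmussen~\cite{Ras}. The knots of height $0$ are the $L$-space knots, and their complexes are staircases~\cite{OS05}. The knots of height $2$ are the almost $L$-space knots of Baldwin-Sivek~\cite{BS}. Binns proved that the complex of such a knot is a staircase plus a box, or an almost staircase of one of two types~\cite{Bin}. Recently Zou showed that in height $4$ there is a horizontally and vertically simplified basis, whose horizontal and vertical arrows fall into six cases~\cite{Zou}. That paper leaves open the diagonal arrows in height $4$, and hence the homotopy type, as well as the existence of a simplified basis in height $6$.

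In this paper we treat all heights at once. We work with the complex $\cCFK(K)$ over $R=\F[U,V]$, where $\F=\Z/2$. Its homotopy type carries the same information as the filtered homotopy type of $\CFK^\infty(K)$. For a bigraded $R$-module $M$, let $E(M)$ be the vector space of $R$-linear maps $M\to M$ of bidegree $(1,1)$. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be a knot of height $m$.
\begin{enumerate}[label=(\Alph*)]
\item $\cCFK(K)$ is homotopy equivalent to a staircase with at most $(m+2)^2/16$ boxes attached. The boxes are centred in at most $m/2$ Alexander gradings.
\item The homotopy type of $\cCFK(K)$ is determined by its homology $M$ together with a linear functional $\lambda$ on the finite dimensional space $E(M)$. More precisely, $C\mapsto(H_*(C),\lambda_C)$ is a bijection from homotopy types of knot-like complexes of height $m$ to isomorphism classes of pairs $(M,\lambda)$, where $M$ is any knot-like module of height $m$ and $\lambda\in E(M)^*$ is arbitrary.
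\end{enumerate}
\end{theorem}

The terms used here and in the next theorem are defined in Section~\ref{review}. In particular, Definition~\ref{def:boxes} gives the whole differential of the complex in part (A).

For many knots the pairs $(M,\lambda)$ can be listed. Define integers $t_s\geq0$ by $\rank\widehat{\HF}(S^3_n(K),[s])=1+2t_s$ for $n\gg0$, so that $m=2\sum_s t_s$. Call $K$ \emph{sparse} if $t_{s-1}=t_{s+1}=0$ whenever $t_s\geq2$. This includes every knot whose large surgeries have rank at most three in each $\mathrm{spin}^c$ structure, and every knot for which only one $\mathrm{spin}^c$ structure has rank greater than one. Neither condition bounds the height.

\begin{theorem}\label{sparse}
Let $K$ be a sparse knot of height $m$. Then $\cCFK(K)$ is obtained from a staircase by:
\begin{enumerate}[label=(\Alph*)]
\item taking the direct sum with closed chains;
\item grafting chains at distinct corners of the staircase;
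\item attaching marked shapes, none of which shares an Alexander grading with a chain or with another shape.
\end{enumerate}
The lengths of the chains and the numbers of diagonals of the shapes add up to $m/2$. Different choices give different homotopy types, and the choice for $K$ is invariant under exchanging $U$ and $V$.
\end{theorem}

A shape is a connected skew Young diagram. A closed chain of length one is a box, and one of length two is shown in Figure~\ref{chainfig}.

\begin{figure}[h]
\begin{tikzcd}[column sep=large,row sep=small]
& b_2\arrow[r,"UV"]\arrow[ddr,"V^2"' near start] & b_1\arrow[dr,"V"]\\
a\arrow[ur,"U"]\arrow[dr,"V"'] &&& d\\
& c_2\arrow[r,"UV"']\arrow[uur,"U^2"' near end] & c_1\arrow[ur,"U"']
\end{tikzcd}
\caption{A closed chain of length two. The arrows labelled $UV$ are diagonal.}\label{chainfig}
\end{figure}

All knots of height at most $6$ are sparse. So are all knots of height $8$, unless $(t_{-1},t_0,t_1)=(1,2,1)$. Theorem~\ref{sparse} therefore recovers Binns's theorem, completes Zou's, and settles height $6$; the three lists are written out in Corollary~\ref{low}. In particular we obtain the following answers to the two points left open in~\cite{Zou}.

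\newtheorem*{hvintro}{Corollary~\ref{hv}}
\begin{hvintro}
The knot Floer complex of a knot of height at most $6$ has a basis which is both horizontally and vertically simplified.
\end{hvintro}

\newtheorem*{modintro}{Corollary~\ref{modUV}}
\begin{modintro}
A symmetric knot-like complex of height at most $4$ is determined up to homotopy by its reduction modulo $UV$. The corresponding statement in height $6$ is false.
\end{modintro}

Complexes modulo $UV$ have been classified, in terms of immersed curves or of strings and bands~\cite{HRW,Han,Pop}. It is known that this reduction can lose information; see for instance the algebraic example in~\cite{OSS}. Corollary~\ref{modUV} identifies the height at which the loss begins.

One would like to remove the word ``sparse'' from Theorem~\ref{sparse} and obtain a comparable list for all knots. The formal properties of knot Floer complexes do not allow this, even when the involution of Hendricks-Manolescu~\cite{HM} is taken into account. The classification is wild, in the following sense.

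\begin{theorem}\label{wild}
Fix a symmetric staircase. To each pair $(X,Y)$ of $n\times n$ matrices over $\F$ one can assign a symmetric knot-like complex $C_{X,Y}$ of height $64n$, obtained from that staircase by attaching boxes centred in Alexander gradings between $-9$ and $9$, such that $C_{X,Y}\simeq C_{X',Y'}$ if and only if $(X,Y)$ and $(X',Y')$ are simultaneously conjugate. Each $C_{X,Y}$ has a skew-equivariant self-equivalence whose square is Sarkar's map.
\end{theorem}

Our methods also apply to composite knots.

\newtheorem*{compintro}{Proposition~\ref{composite}}
\begin{compintro}
If $\rank\widehat{\HFK}(K_i)=r_i$, then $K_1\#K_2$ has height at least $(r_1-1)(r_2-1)/2$. Equality holds when $K_1=T(2,3)$ and $K_2$ is an $L$-space knot.
\end{compintro}

In height $0$ this is Krcatovich's theorem that $L$-space knots are prime~\cite{Krc}. Compare also Binns's result that $T(2,3)\#T(2,3)$ is the only composite knot of height $2$~\cite{Bin}.

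The arguments of~\cite{OS05,Bin,Zou} determine the complex one Alexander grading at a time. We instead regard the homology of $\cCFK(K)$ as a single module over $R$, a ring of global dimension two. The principle that in this dimension an object is determined by its homology and a class in $\Ext^2$ goes back to Bousfield~\cite{Bou}. See Bentmann-Meyer~\cite{BM} for a general formulation, and Brown-Erman~\cite{BE} and Banks-VandeBogert~\cite{BV} for differential modules as deformations of free resolutions. We prove the case we need in Proposition~\ref{kappa}. Free resolutions have been used to describe the complexes of $L$-space links by Borodzik-Liu-Zemke~\cite{BLZ} and Chen-Zemke-Zhou~\cite{CZZ}.

Like its predecessors, our classification is algebraic. It does not determine which of the complexes come from knots, and this is unknown already for staircases; see~\cite{HW} for some restrictions. We end with two questions in this direction.

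\begin{question}
Are there two knots of height $6$ whose complexes agree modulo $UV$ but are not homotopy equivalent?
\end{question}

\begin{question}[\cite{Bin,BZ}]
Is an almost staircase of type $2$ the complex of a knot?
\end{question}

We cannot answer the second question, but we show in Proposition~\ref{trefoil} that such a complex is a direct summand of $\cCFK(T(2,3)\#T(4,5))$.

Section~\ref{review} contains background and the definitions of our model complexes. We study the homology module in Section~\ref{module} and prove Theorem~\ref{main} in Section~\ref{homotopy}. Theorems~\ref{sparse} and~\ref{wild} are proved in Sections~\ref{lists} and~\ref{matrices}, and Section~\ref{applications} contains the applications.

\section{A Review of Knot Floer Homology}\label{review}

\subsection{The knot Floer complex}

Write $W=UV$ and $\m=(U,V)$. All $R$-modules are finitely generated and carry a bigrading $\gr=(\gr_w,\gr_z)$, with $\gr U=(-2,0)$, $\gr V=(0,-2)$ and $\gr_w\equiv\gr_z\pmod 2$. An element is \emph{even} or \emph{odd} according to this common parity. The Alexander grading is $A=(\gr_w-\gr_z)/2$, and $M_s$ denotes the part of $M$ with $A=s$. Thus $U$ lowers $A$ by one, $V$ raises it by one, and each $M_s$ is an $\F[W]$-module. Maps preserve the bigrading unless we say otherwise.

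We say that the bidegrees $(-2i,-2j)$ and $(1-2i,1-2j)$ both have \emph{position} $(i,j)\in\Z^2$. The monomial $U^iV^j$ has position $(i,j)$, and an element in position $(i,j)$ has $A=j-i$.

A \emph{complex} is a free module $C$ with a differential of bidegree $(-1,-1)$. It is \emph{reduced} if $\partial C\subset\m C$. A term $U^hV^vy$ in $\partial x$ corresponds to an arrow in $\CFK^\infty$ of horizontal length $h$ and vertical length $v$. This identifies the homotopy type of $\cCFK(K)$ with the filtered homotopy type of $\CFK^\infty(K)$; see~\cite{Zem}.

\begin{definition}
A module $M$ is \emph{knot-like} if $M[U^{-1}]\cong R[U^{-1}]$ and $M[V^{-1}]\cong R[V^{-1}]$ as bigraded modules. We write $T$ for its torsion submodule, and set $t_s=\dim T_s/WT_s$. The \emph{height} of $M$ is $2\sum_st_s=2\dim T/WT$. A complex is \emph{knot-like} if its homology is, and its height is that of its homology. It is \emph{symmetric} if it is homotopy equivalent to the complex obtained by exchanging $U$ with $V$ and $\gr_w$ with $\gr_z$.
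\end{definition}

We use the following facts about $C=\cCFK(K)$, from~\cite{OS04,Ras,OS08}.
\begin{enumerate}
\item $C$ is symmetric. It is knot-like, because setting either variable equal to $1$ gives a complex computing $\HF^-(S^3)$, normalised to be generated in grading zero.
\item If $n\geq\max(1,2g(K)-1)$ and $|s|\leq n/2$, then $\widehat{\HF}(S^3_n(K),[s])\cong H_*(C_s/WC_s)$. For $|s|\geq g(K)$ the right hand side has rank one.
\item $\cCFK(K_1\#K_2)\simeq\cCFK(K_1)\otimes_R\cCFK(K_2)$.
\end{enumerate}
Lemma~\ref{structure} shows that the two definitions of $t_s$, and hence of height, agree.

\subsection{Chain complexes for knots of arbitrary height}

\begin{definition}
Let $I\subset R$ be a monomial ideal containing a power of $U$ and a power of $V$; we allow $I=R$. Write its minimal generators as $U^{i_k}V^{j_k}$, where $i_0>\dots>i_N=0$ and $0=j_0<\dots<j_N$. The \emph{staircase} $\St(I)$ has even generators $x_0,\dots,x_N$, with $x_k$ in position $(i_k,j_k)$, and odd generators $y_1,\dots,y_N$, with $y_k$ in position $(i_{k-1},j_k)$. The differential is
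\[
\partial x_k=0,\qquad\partial y_k=V^{v_k}x_{k-1}+U^{h_k}x_k,
\]
where $v_k=j_k-j_{k-1}$ and $h_k=i_{k-1}-i_k$. The generators $x_0,y_1,x_1,\dots,y_N,x_N$, in this order, are the \emph{corners}.
\end{definition}

The complex $\St(I)$ is the minimal free resolution of $I$. The Alexander gradings of its corners are strictly increasing, so each Alexander grading contains at most one corner.

\begin{definition}\label{def:boxes}
Suppose we are given:
\begin{itemize}
\item a bigraded $R$-module $T$ which is finite dimensional over $\F$;
\item elements $u_k\in T$ of bidegree $\gr y_k-(1,1)$, for $1\leq k\leq N$;
\item an $\F$-linear map $\theta\colon T\to T$ of bidegree $(-1,-1)$;
\item functionals $\varphi_k\colon T\to\F$ supported in bidegree $\gr x_k+(1,1)$, for $0\leq k\leq N$.
\end{itemize}
Add to $\St(I)$ four copies of $R\otimes_\F T$, generated by symbols $a(t),b(t),c(t),d(t)$ which are $\F$-linear in $t\in T$. Their bidegrees are $\gr t$, $\gr t+(1,-1)$, $\gr t+(-1,1)$ and $\gr t$, respectively. Set $\partial x_k=\partial d(t)=0$ and
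\begin{align*}
\partial y_k&=V^{v_k}x_{k-1}+U^{h_k}x_k+d(u_k),\\
\partial b(t)&=Vd(t)+d(Vt),\\
\partial c(t)&=Ud(t)+d(Ut),\\
\partial a(t)&=Ub(t)+b(Ut)+Vc(t)+c(Vt)+d(\theta t)+\textstyle\sum_k\varphi_k(t)x_k.
\end{align*}
We call the result $C(I,T,u,\theta,\varphi)$, and say that it is a \emph{staircase with $\dim T$ boxes attached}. The box belonging to a homogeneous basis vector $t$ is \emph{centred} in Alexander grading $A(t)$.
\end{definition}

We have $\partial^2=0$ because $U$ and $V$ commute on $T$. We write $\Kos(T)$ for the complex spanned by the $a(t),b(t),c(t),d(t)$ when $\theta$ and $\varphi$ vanish. Two special kinds of data appear in Theorem~\ref{sparse}.

\begin{definition}
A \emph{chain of length $\ell\geq1$} is a module $T$ killed by $\m$, with a homogeneous basis $e_1,\dots,e_\ell$ such that $\theta e_r=e_{r+1}$ for $r<\ell$ and $\theta e_\ell=0$. It lies in a single Alexander grading. We allow three choices of $u$ and $\varphi$, in each of which the data not mentioned are zero.
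\begin{enumerate}
\item The chain is \emph{closed}: $u=0$ and $\varphi=0$. Here $\gr e_1$ is arbitrary, and is part of the data.
\item The chain is \emph{grafted at $x_k$}: $\varphi_k$ is the functional dual to $e_\ell$.
\item The chain is \emph{grafted at $y_k$}: $u_k=e_1$.
\end{enumerate}
\end{definition}

Chains have small reduced models. Quotient by the contractible subcomplex spanned by those generators whose differential contains a term with coefficient $1$, together with their differentials. What remains of the chain includes generators $b_r=b(e_r)$ and $c_r=c(e_r)$, with
\begin{equation}\label{reducedchain}
\partial b_r=Vz_{r-1},\qquad\partial c_r=Uz_{r-1},\qquad\text{where }z_r=Ub_r+Vc_r\quad(1\leq r\leq\ell).
\end{equation}
The two ends are as follows.
\begin{enumerate}
\item For a closed chain, $z_0$ is a generator $d$ with $\partial d=0$, and there is a generator $a$ with $\partial a=z_\ell$.
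\item For a graft at $x_k$, again $z_0=d$. The generator $x_k$ is deleted, and is replaced by $z_\ell$ wherever it occurs.
\item For a graft at $y_k$, the generator $y_k$ is deleted, $z_0=V^{v_k}x_{k-1}+U^{h_k}x_k$, and there is a generator $a$ with $\partial a=z_\ell$.
\end{enumerate}
Grafting a chain of length one at the middle corner of a symmetric staircase gives an almost staircase in the sense of~\cite{Bin}. It has type $1$ if that corner is an $x_k$, and type $2$ if it is a $y_k$.

\begin{definition}
A \emph{shape} is a finite non-empty set $S\subset\Z^2$, together with a choice of parity, such that:
\begin{itemize}
\item $S$ is connected by unit horizontal and vertical steps;
\item if $p,q\in S$ and $p\leq p'\leq q$ coordinatewise, then $p'\in S$.
\end{itemize}
Thus $S$ is a connected skew Young diagram. Its \emph{diagonals} are the values of $j-i$ on $S$. The module $\F[S]$ has a basis vector $e_p$ of the chosen parity in each position $p\in S$. We set $Ue_p=e_{p+(1,0)}$ and $Ve_p=e_{p+(0,1)}$, where $e_q=0$ for $q\notin S$.

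A \emph{run} is a maximal sequence of consecutive corners of $\St(I)$ whose positions lie in $S$. If $S$ is even, a run is \emph{admissible} when its first and last corners are both of the form $y_k$. If $S$ is odd, it is admissible when they are both of the form $x_k$. A \emph{marking} is a set of admissible runs, possibly empty.

To \emph{attach} a marked shape, take $T=\F[S]$ and $\theta=0$. For the first corner of each marked run, in position $p$ say, put $u_k=e_p$ if the corner is $y_k$, and let $\varphi_k$ be dual to $e_p$ if it is $x_k$. All other $u_k$ and $\varphi_k$ are zero.
\end{definition}

\begin{definition}
A \emph{list} consists of a staircase, a finite multiset of chains, and a finite set of marked shapes with at least two cells each. We require that at most one chain is grafted at each corner, and that no shape shares an Alexander grading with a chain or with another shape. The \emph{complex of the list} is $C(I,T,u,\theta,\varphi)$, where $T$ is the direct sum of the modules of the chains and shapes, and $u$, $\theta$, $\varphi$ are the sums of their data.
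\end{definition}

For example, $T(2,-5)$ has $I=R$ and the single odd shape $\{(0,0),(-1,0),(0,-1)\}$, with its one run marked.

\section{The Homology of the Knot Floer Complex}\label{module}

\begin{lemma}\label{structure}
Let $M$ be a knot-like module. Then $T$ is finite dimensional, and $M/T$ is isomorphic, in a unique way, to a monomial ideal $I$ containing a power of $U$ and a power of $V$. If $M=H_*(C)$, then $\dim H_*(C_s/WC_s)=1+2t_s$.
\end{lemma}

\begin{proof}
The modules $M[U^{-1}]$ and $M[V^{-1}]$ are torsion-free, so $T$ is killed by powers of $U$ and of $V$. It is finitely generated, hence finite dimensional.

The quotient $M/T$ embeds in $M[W^{-1}]\cong R[W^{-1}]$. It also embeds in $R[U^{-1}]$ and in $R[V^{-1}]$, so it is supported where $\gr_z\leq0$ and $\gr_w\leq0$. Its image is therefore a bigraded submodule of $R$, that is, a monomial ideal $I$. Both $I[U^{-1}]$ and $I[V^{-1}]$ are non-zero in bidegree $(0,0)$, so $I$ contains powers of $U$ and $V$. The isomorphism is unique because $I$ has dimension at most one over $\F=\Z/2$ in each bidegree.

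Finally $I_s\cong\F[W]$, so $M_s\cong\F[W]\oplus T_s$. The cokernel and kernel of $W$ on $M_s$ have dimensions $1+t_s$ and $t_s$. Their sum is $\dim H_*(C_s/WC_s)$.
\end{proof}

The next lemma bounds $T$ in terms of the height. A related restriction on the $W$-torsion in large surgeries is due to Alfieri-Binns~\cite{AB}.

\begin{lemma}\label{bound}
If $M$ has height $m$, then $T$ is supported in at most $m/2$ Alexander gradings, and $\dim T\leq(m+2)^2/16$.
\end{lemma}

\begin{proof}
The first claim holds because $T_s\neq0$ implies $t_s\geq1$. For a finite dimensional module $L\neq0$ put $\mu(L)=\dim L/WL$. Multiplication by $U$ gives a surjection $L/WL\to UL/WUL$. It kills the non-zero space $L_s/WL_s$, where $s$ is the lowest Alexander grading of $L$. Hence $\mu(UL)<\mu(L)$, and in the same way $\mu(VL)<\mu(L)$. It follows that $\mu(WL)\leq\mu(L)-2$ whenever $WL\neq0$. With $\mu=\mu(T)=m/2$, we get
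\[
\dim T=\sum_{e\geq0}\mu(W^eT)\leq\mu+(\mu-2)+(\mu-4)+\dots\leq\frac{(\mu+1)^2}{4},
\]
where only positive terms are included in the middle sum.
\end{proof}

By a \emph{resolution} of $M$ we mean an exact sequence
\[
0\to P_2\xrightarrow{D}P_1\xrightarrow{D}P_0\xrightarrow{\epsilon}M\to0
\]
in which the $P_i$ are free and $D$ has bidegree $(-1,-1)$. Given a knot-like module, choose homogeneous lifts $\tilde x_k\in M$ of the minimal generators of $I$, and set
\begin{equation}\label{uk}
u_k=V^{v_k}\tilde x_{k-1}+U^{h_k}\tilde x_k\in T.
\end{equation}

\begin{lemma}\label{standard}
The complex $C(I,T,u,0,0)$ is a resolution of $M$, with
\[
P_0=\langle x_k,d(t)\rangle,\qquad P_1=\langle y_k,b(t),c(t)\rangle,\qquad P_2=\langle a(t)\rangle,
\]
and with $\epsilon(x_k)=\tilde x_k$ and $\epsilon(d(t))=t$. Conversely, every triple $(I,T,u)$ as in Definition~\ref{def:boxes} arises from a knot-like module in this way.
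\end{lemma}

\begin{proof}
The Koszul complex of the regular sequence $U\otimes1+1\otimes U$, $V\otimes1+1\otimes V$ resolves $R$ over $R\otimes_\F R$. Its terms, and $R$ itself, are free over the second factor, so it stays exact after tensoring with $T$ over that factor. Thus $\Kos(T)$ is a resolution of $T$.

For any $u$, the complex $C(I,T,u,0,0)$ has $\Kos(T)$ as a subcomplex, with quotient $\St(I)$. By the long exact sequence it resolves an extension of $I$ by $T$. This extension is knot-like and satisfies~\eqref{uk}. If $u$ comes from $M$, then $\epsilon$ maps this extension to $M$ and induces the identity on $T$ and $I$, so it is an isomorphism.
\end{proof}

We call this the \emph{standard resolution} of $M$.

\section{The Chain Homotopy Type}\label{homotopy}

Let $P$ be a resolution of a knot-like module $M$. Define
\[
\mathcal X(M)=\Hom_R(P_2,M)_{(-1,-1)}\big/\{hD: h\in\Hom_R(P_1,M)_{(0,0)}\},
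\]
where subscripts denote bidegrees. This is one graded piece of $\Ext^2_R(M,M)$, so it is independent of $P$ up to the canonical isomorphisms given by comparison maps. For any map $\eta\colon P_2\to P_0$ of bidegree $(-1,-1)$, let
\[
P^\eta=(P_0\oplus P_1\oplus P_2,\ D+\eta).
\]
This is a complex, since $D\eta$, $\eta D$ and $\eta^2$ all vanish.

\begin{proposition}\label{kappa}
Each knot-like complex $C$ determines a class $\kappa(C)\in\mathcal X(H_*(C))$, which is natural under homotopy equivalences and has the following properties.
\begin{enumerate}
\item $H_*(P^\eta)=M$ and $\kappa(P^\eta)=[\epsilon\eta]$.
\item If $H_*(C)=M$ and $\kappa(C)=[\epsilon\eta]$, then $C\simeq P^\eta$.
\end{enumerate}
Consequently $C\mapsto(H_*(C),\kappa(C))$ is a bijection from homotopy types of knot-like complexes to isomorphism classes of pairs $(M,\kappa)$, with $M$ knot-like and $\kappa\in\mathcal X(M)$.
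\end{proposition}

\begin{proof}
Let $M=H_*(C)$, and use square brackets also for homology classes. Since the $P_i$ are free, there is a cycle-valued map $f_0\colon P_0\to C$ with $[f_0]=\epsilon$, and a map $f_1\colon P_1\to C$ with $\partial f_1=f_0D$. Call $(f_0,f_1)$ a \emph{lift}. The map $f_1D\colon P_2\to C$ is cycle-valued. Let $\kappa(C)$ be the class of $[f_1D]\colon P_2\to M$.

If $(f_0',f_1')$ is another lift, then $f_0+f_0'=\partial h$ for some $h\colon P_0\to C$ of bidegree $(1,1)$. The map $z=f_1+f_1'+hD$ is cycle-valued, and $[f_1D]+[f_1'D]=[z]D$. So $\kappa(C)$ does not depend on the lift. Conversely, we may add any cycle-valued map to $f_1$. Hence \emph{every} representative of $\kappa(C)$ equals $[f_1D]$ for some lift. Composing a lift with a comparison map of resolutions, or with a homotopy equivalence of complexes, gives another lift. This proves independence of $P$ and naturality.

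For (1), suppose $p_0+p_1+p_2$ is a cycle of $P^\eta$, with $p_i\in P_i$. Its differential has $P_1$ component $Dp_2$, so $p_2=0$. Then $Dp_1=0$, so $p_1=Dq$ for some $q\in P_2$, and the cycle is homologous to $p_0+\eta q\in P_0$. The same calculation shows that the boundaries lying in $P_0$ are exactly the elements of $DP_1$. Thus $H_*(P^\eta)=M$. The inclusions of $P_0$ and $P_1$ form a lift, and $[Dq]=[\eta q]$ for $q\in P_2$. Hence $\kappa(P^\eta)=[\epsilon\eta]$.

For (2), choose a lift with $[f_1D]=\epsilon\eta$. Then $f_1D+f_0\eta$ takes values in the boundaries, so it equals $\partial f_2$ for some $f_2\colon P_2\to C$. The map $f=(f_0,f_1,f_2)\colon P^\eta\to C$ is a chain map inducing the identity on $M$. Its cone $G$ is therefore acyclic. The module of cycles $Z\subset G$ is the kernel of a map between free modules, so it is projective, because $R$ has global dimension two. Hence the surjection $\partial\colon G\to Z$ splits, and $G$ is contractible. It follows that $f$ is a homotopy equivalence.

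Every map $P_2\to M$ has the form $\epsilon\eta$, so (1) shows that every pair $(M,\kappa)$ occurs. By (2), two complexes with isomorphic pairs are equivalent to the same $P^\eta$.
\end{proof}

The following is a case of local duality, which we verify directly.

\begin{lemma}\label{duality}
In the standard resolution, $\mathcal X(M)$ is the quotient of $\Hom_\F(T,M)_{(-1,-1)}$ by the maps
\begin{equation}\label{coboundary}
Uh+hU+Vh'+h'V,\qquad h\in\Hom_\F(T,M)_{(1,-1)},\quad h'\in\Hom_\F(T,M)_{(-1,1)}.
\end{equation}
Every $f\in E(M)$ has image in $T$, and the pairing $\langle\xi,f\rangle=\tr(f\xi\colon T\to T)$ induces an isomorphism $\mathcal X(M)\cong E(M)^*$. Both descriptions are natural under isomorphisms of $M$.
\end{lemma}

\begin{proof}
A map out of $P_2$ is determined by its values on the $a(t)$. The element $Da(t)$ involves only $b$ and $c$, which gives~\eqref{coboundary}.

Since $I$ is even, the odd part of $M$ lies in $T$. A map $f\in E(M)$ sends even elements to odd elements, and torsion to torsion. So its image lies in $T$.

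The trace is a perfect pairing between the finite dimensional spaces $\Hom_\F(T,M)_{\delta}$ and $\Hom_\F(M,T)_{-\delta}$, for each bidegree $\delta$. We have
\[
\tr\big(f(Uh+hU)\big)=\tr\big((fU+Uf)h\big),
\]
and likewise for $V$. Thus $f\in\Hom_\F(M,T)_{(1,1)}$ annihilates all the maps~\eqref{coboundary} if and only if it commutes with $U$ and $V$, that is, if and only if $f\in E(M)$.

An isomorphism $M\to M'$ carries a standard resolution to a standard resolution. Two choices of the $\tilde x_k$ give resolutions related by a comparison map which is the identity on $\Kos(T)$, and so on $P_2$. This proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_C\in E(M)^*$ correspond to $\kappa(C)$. Part (B) follows from Proposition~\ref{kappa} and Lemma~\ref{duality}.

The complex $C(I,T,u,\theta,\varphi)$ is $P^\eta$, where $P$ is the standard resolution and $\eta(a(t))=d(\theta t)+\sum_k\varphi_k(t)x_k$. Its functional is therefore
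\begin{equation}\label{lambda}
\lambda(f)=\tr(f\theta)+\sum_k\varphi_k(f(\tilde x_k)).
\end{equation}
The module $M$ is generated by $T$ and the $\tilde x_k$, so the linear map
\[
f\mapsto(f|_T,f(\tilde x_0),\dots,f(\tilde x_N))
\]
is injective on $E(M)$. Hence every functional on $E(M)$ has the form~\eqref{lambda}. By part (B), every knot-like complex is equivalent to some $C(I,T,u,\theta,\varphi)$, where $T$ is the torsion submodule of its homology. Lemma~\ref{bound} completes the proof of part (A).
\end{proof}

An isomorphism $M\to M'$ is determined by its restriction to $T$ and by the images of the $\tilde x_k$. So deciding whether two complexes are equivalent is a problem about finitely many finite matrices.

\section{Chains and Shapes}\label{lists}

Say that the Alexander gradings $s-1$ and $s$ are \emph{linked} if one of the maps $U\colon T_s\to T_{s-1}$ and $V\colon T_{s-1}\to T_s$ is non-zero. Grouping the non-zero $T_s$ into maximal linked intervals gives a canonical decomposition $T=\bigoplus_\beta T^\beta$ of $R$-modules. We call the summands \emph{blocks}. We first show that they can be treated independently.

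\begin{lemma}\label{blocks}
Fix $I$. Isomorphism classes of pairs $(M,\lambda)$ correspond bijectively to finite collections of isomorphism classes of pairs $(M^\beta,\lambda^\beta)$, each with quotient $I$ and a single block, such that the blocks occupy disjoint sets of Alexander gradings. In terms of Definition~\ref{def:boxes}, the correspondence takes the direct sum of the $T^\beta$ and adds the data $u,\theta,\varphi$.
\end{lemma}

\begin{proof}
Put $M^\beta=M/\bigoplus_{\gamma\neq\beta}T^\gamma$. Then $M$ is the fibre product of the $M^\beta$ over $I$. Any isomorphism $M\to M'$ preserves the blocks and induces the identity on $I$. So it is the same thing as a collection of isomorphisms $M^\beta\to M'^\beta$.

A map of bidegree $(1,1)$ preserves $A$. Hence any such map $M\to T^\beta$ kills $T^\gamma$ for $\gamma\neq\beta$, and $E(M)=\bigoplus_\beta E(M^\beta)$. Let $\lambda^\beta$ be the restriction of $\lambda$. The last statement follows from~\eqref{uk} and~\eqref{lambda}.
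\end{proof}

\begin{lemma}\label{chains}
Fix $I$ and $s$. Homotopy types of knot-like complexes with $T=T_s$ correspond bijectively to multisets of chains in Alexander grading $s$, at most one of which is grafted.
\end{lemma}

\begin{proof}
Here $\m T=0$. The maps~\eqref{coboundary} are then exactly the maps of bidegree $(-1,-1)$ with image in $\m M$. So $\kappa$ is simply a linear map $T\to Q$ of bidegree $(-1,-1)$, where $Q=(M/\m M)_s$. Let $\pi\colon T\to Q$ be the map induced by the inclusion $T\subset M$. There are three cases.
\begin{enumerate}
\item No corner has Alexander grading $s$. Then $u=0$, so $M=I\oplus T$ and $\pi$ is an isomorphism. The automorphisms of $M$ are those of $T$.
\item The corner $x_k$ has Alexander grading $s$. Again $M=I\oplus T$, and now $Q=T\oplus\F x_k$. An automorphism of $M$ consists of an automorphism of $T$ and a substitution $\tilde x_k\mapsto\tilde x_k+t$, where $t\in T$ is any element of the same bidegree as $x_k$.
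\item The corner $y_k$ has Alexander grading $s$. The lifts $\tilde x_j$ are unique, and only $u_k$ can be non-zero. Isomorphisms of modules $M$ are the same as isomorphisms of pairs $(T,u_k)$. We have $Q=T/\F u_k$.
\end{enumerate}
In each case $M$ is determined by $\pi$. Moreover, isomorphisms $M\to M'$ correspond to pairs of graded isomorphisms $T\to T'$ and $Q\to Q'$ which commute with $\pi$. Writing $\gr_w$ as a superscript, we are therefore classifying the diagrams
\[
\cdots\xrightarrow{\kappa}Q^{r+1}\xleftarrow{\pi}T^{r+1}\xrightarrow{\kappa}Q^{r}\xleftarrow{\pi}T^{r}\xrightarrow{\kappa}Q^{r-1}\xleftarrow{\pi}\cdots.
\]
The only constraint is that $\pi$ is an isomorphism, apart from a one dimensional cokernel in bidegree $\gr x_k$ in case (2), and a kernel of dimension at most one in bidegree $\gr y_k-(1,1)$ in case (3).

By Gabriel's theorem~\cite{Gab}, such a diagram is a direct sum of interval diagrams, and the multiset of intervals is unique. An interval contributes to $\ker\pi$ exactly when its left end is a $T^r$, and to $\operatorname{coker}\pi$ exactly when its right end is a $Q^r$. Intervals which contribute to neither are the closed chains. In case (2) exactly one further interval occurs. It has both ends of the form $Q^r$, and is a chain grafted at $x_k$, or no chain at all if it consists of one vertex. In case (3) at most one further interval occurs. It has both ends of the form $T^r$, and is a chain grafted at $y_k$.
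\end{proof}

\begin{lemma}\label{isshape}
A block with $t_s\leq1$ for all $s$ is isomorphic to $\F[S]$ for a unique shape $S$. Conversely, $\F[S]$ is a single block with $t_s=1$ on each diagonal of $S$.
\end{lemma}

\begin{proof}
The converse is immediate from the definitions. Let $T$ be a block with all $t_s\leq1$. Each non-zero $T_s$ is a cyclic $\F[W]$-module, with a homogeneous generator $g_s$. Thus $T$ has dimension at most one in each bidegree. Since its gradings are linked, it has a single parity. Let $S$ be the set of positions in which $T$ is non-zero.

Suppose that $s-1$ and $s$ are linked. We claim that $Ug_s=g_{s-1}$ or $Vg_{s-1}=g_s$. If $W$ kills both $g_s$ and $g_{s-1}$, this is the definition of being linked. Otherwise $Ug_s$ and $Vg_{s-1}$ are both non-zero, so they equal $W^\alpha g_{s-1}$ and $W^{\alpha'}g_s$ for some $\alpha,\alpha'\geq0$. Comparing bidegrees gives $\alpha+\alpha'=1$, which proves the claim.

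Suppose that $Ug_s=g_{s-1}$; the other case is symmetric. Then
\[
UW^eg_s=W^eg_{s-1},\qquad VW^eg_{s-1}=W^{e+1}g_s\qquad(e\geq0).
\]
So $U$ and $V$ carry each basis vector to the adjacent one whenever the adjacent position lies in $S$. The same formulas show that $\dim T_s-\dim T_{s-1}\in\{0,1\}$. Hence the first cells of the diagonals $s-1$ and $s$ are adjacent, and so are their last cells. The two extreme diagonals have one cell each, as $W$ vanishes on them. Therefore $S$ is the region between two lattice paths with common endpoints and with steps $(-1,0)$ and $(0,1)$. Such a region is a connected skew Young diagram, and $T\cong\F[S]$.
\end{proof}

\begin{lemma}\label{markings}
Fix $I$ and a shape $S$. Homotopy types of knot-like complexes with $T\cong\F[S]$ correspond bijectively to markings of $S$.
\end{lemma}

\begin{proof}
Let $T(z)$ denote the part of $T$ in the position of a corner $z$. It is $\F$ if that position lies in $S$, and zero otherwise. Consider the map
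\[
\delta\colon\bigoplus_kT(x_k)\to\bigoplus_kT(y_k),\qquad(\tau_k)_k\mapsto(V^{v_k}\tau_{k-1}+U^{h_k}\tau_k)_k.
\]
By convexity of $S$, the component from $T(x_j)$ to $T(y_k)$ is non-zero exactly when these two corners are consecutive and both lie in $S$. So $\delta$ is a direct sum over runs, and on each run it is the incidence matrix of a path.
\begin{itemize}
\item If the run begins and ends with an $x$, this matrix is onto, and its kernel is spanned by $(1,\dots,1)$.
\item If the run begins and ends with a $y$, it is injective, and its cokernel is one dimensional, spanned by any one of the $T(y_k)$ in the run.
\item Otherwise it is an isomorphism.
\end{itemize}
Note also that the only automorphism of $T$ is the identity.

Suppose that $S$ is even. Then $M$ is even, so $E(M)=0$. The module $M$ is determined by $u\in\bigoplus_kT(y_k)$, and changing the lifts $\tilde x_k$ changes $u$ by an arbitrary element of the image of $\delta$. So isomorphism classes of $M$ correspond to elements of $\operatorname{coker}\delta$. This space has a basis indexed by the admissible runs.

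Suppose that $S$ is odd. Then $u=0$, so $M=I\oplus T$, and $M$ has no automorphism other than the identity. We have $E(M)=\Hom_R(I,T)_{(1,1)}=\ker\delta$. This again has a basis indexed by the admissible runs, and by~\eqref{lambda} the dual basis is given by the $\varphi_k$ used to attach a marked shape.

In both cases Theorem~\ref{main}(B) finishes the proof.
\end{proof}

The four preceding lemmas give the following slightly stronger form of Theorem~\ref{sparse}. A shape with one cell lies in a single Alexander grading, and is counted as a chain.

\begin{theorem}\label{listthm}
Taking the complex of a list is a bijection from lists to homotopy types of knot-like complexes in which every block either lies in one Alexander grading or has $t_s\leq1$ for all $s$.\qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{sparse}]
If $K$ is sparse, a grading with $t_s\geq2$ is linked to neither of its neighbours. So Theorem~\ref{listthm} applies. A chain of length $\ell$ contributes $\ell$ to $\sum_st_s$, and a shape contributes one for each diagonal.

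Exchanging $U$ and $V$ replaces a list by its reflection under $(i,j)\mapsto(j,i)$. Here we use that any corner of a run of the same type as its first corner can be used to mark it, as the proof of Lemma~\ref{markings} shows. Since $\cCFK(K)$ is symmetric and its list is unique, that list equals its reflection.
\end{proof}

\section{Pairs of Matrices}\label{matrices}

We combine the classical encoding of two matrices by five subspaces with the fact, familiar from multiparameter persistence~\cite{CZ}, that bigraded $R$-modules can record configurations of subspaces.

\begin{proof}[Proof of Theorem~\ref{wild}]
In $B=\F^n\oplus\F^n$, consider the subspaces
\[
B_0=\{(v,Xv)\},\quad B_1=0\oplus\F^n,\quad B_2=\{(v,v)\},\quad B_3=\F^n\oplus0,\quad B_4=\{(Yv,v)\}.
\]
An automorphism of $B$ preserving $B_1$, $B_2$ and $B_3$ has the form $g\oplus g$. So two such configurations are isomorphic if and only if the pairs of matrices are simultaneously conjugate.

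Let $L$ be the submodule of $B\otimes_\F R/(U^5,V^5)$ generated by the spaces $B_r\otimes U^rV^{4-r}$, for $0\leq r\leq4$. Its part in position $(4,4)$ is $B$, and the image there of its part in position $(r,4-r)$ is $B_r$. Thus the isomorphism class of $L$ determines that of the configuration, and conversely.

The kernel of $W$ on $L$ is the sum of the parts in the nine positions $(i,j)$ with $\max(i,j)=4$ and $i,j\geq0$. Since $B_0+B_1=B_3+B_4=B$, seven of these have dimension $2n$, while the two extreme ones have dimension $n$. So $\dim L/WL=16n$.

Translate all positions by $(0,5)$, so that $L$ lies in Alexander gradings $1,\dots,9$. Let $\overline L$ be its reflection. With $\St(I)$ the given staircase, set
\[
C_{X,Y}=\St(I)\oplus\Kos(L)\oplus\Kos(\overline L).
\]
This is symmetric and knot-like of height $64n$. It depends up to isomorphism only on $L$. Its homotopy type determines $L$, as the part of the torsion submodule in positive Alexander gradings.

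Sarkar's map is $1+\Phi\Psi$, where $\Phi$ and $\Psi$ are the formal derivatives of $\partial$ with respect to $U$ and $V$~\cite{Zem}. The composite $\Phi\Psi$ vanishes on $\St(I)$, and on the other two summands it is $a(t)\mapsto d(t)$. Let $\rho$ be the reflection of $C_{X,Y}$, which exchanges the last two summands and commutes with $\Phi\Psi$. Define $\iota$ to be $\rho$ on $\St(I)\oplus\Kos(L)$ and $(1+\Phi\Psi)\rho$ on $\Kos(\overline L)$. Then $\iota^2=1+\Phi\Psi$.
\end{proof}

There are at least $2^{2n^2}/|GL_n(\F)|\geq2^{n^2}$ conjugacy classes of pairs. So even with the staircase and the range of gradings fixed, there are at least $2^{n^2}$ homotopy types of height $64n$.

\section{Applications}\label{applications}

We begin by writing out the lists in small heights. A symmetric staircase has a corner in Alexander grading zero, which we call the \emph{middle corner}.

\begin{corollary}\label{low}
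Let $K$ be a knot of height $m\in\{2,4,6\}$. Then $\cCFK(K)$ is obtained from a symmetric staircase in exactly one of the following ways.

If $m=2$, one adds a box in Alexander grading zero, or grafts a chain of length one at the middle corner.

If $m=4$, one does one of the following:
\begin{enumerate}
\item graft a chain of length two at the middle corner;
\item graft a chain of length one at the middle corner, and add a box in Alexander grading zero;
\item add a closed chain of length two in Alexander grading zero;
\item add two boxes in Alexander grading zero;
\item add a symmetric pair of boxes in Alexander gradings $\pm s$, where $s\geq1$;
\item graft chains of length one at a symmetric pair of distinct corners.
\end{enumerate}

If $m=6$, one does one of the following:
\begin{enumerate}
\item add chains of total length three in Alexander grading zero, at most one of them grafted;
\item combine one of the operations for $m=2$ with operation (5) or (6) for $m=4$;
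\item attach an even or odd shape with a symmetric marking, the shape being a translate by $(i,i)$, for some $i\in\Z$, of
\[
\{(0,0),(1,0),(0,1)\},\qquad\{(1,0),(0,1),(1,1)\}\qquad\text{or}\qquad\{0,1\}^2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $t_s=t_{-s}$ and $\sum_st_s\leq3$. So either $t_s=0$ for all $s\neq0$, or $t_s\leq1$ for all $s$. In both cases $K$ is sparse. Consecutive gradings can be linked only if $t_{-1}=t_0=t_1=1$, and then by symmetry all three are linked. The three sets displayed are the only symmetric shapes with three diagonals, up to translation. Now apply Theorem~\ref{sparse}.
\end{proof}

The case $m=2$ is the main theorem of~\cite{Bin}. For $m=4$ we have numbered the cases to match those of~\cite{Zou}; equation~\eqref{reducedchain} supplies all of their diagonal arrows.

For the next two results we use Popovi\'c's classification of complexes over $R/(W)$~\cite{Pop}, where our strings and bands are called snake complexes and local systems. It says that a reduced complex over $R/(W)$ is a direct sum of indecomposable strings and bands, uniquely up to isomorphism and order. A \emph{string} has a basis forming a path whose edges are alternately horizontal and vertical arrows. This path is determined by the isomorphism class. A \emph{band of rank $r$} is a cycle whose vertices are copies of $\F^r$ and whose edges are alternately horizontal and vertical arrows, each labelled by an isomorphism.

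A basis of a reduced complex is \emph{horizontally and vertically simplified} if each element meets at most one horizontal arrow and at most one vertical arrow. This depends only on the reduction modulo $W$, and any homogeneous basis of the reduction lifts.

\begin{corollary}\label{hv}
Let $C$ be a reduced knot-like complex. If $\m T=0$, or if $t_s\leq1$ for all $s$, then $C$ has a basis which is both horizontally and vertically simplified. In particular this holds for every knot of height at most $6$.
\end{corollary}

\begin{proof}
Homotopy equivalent reduced complexes are isomorphic, so we may use any reduced model. If $\m T=0$, Theorem~\ref{listthm} shows that $C$ is the complex of a list without shapes. Use the model~\eqref{reducedchain}. Modulo $U$ we have $z_r=Vc_r$ for $r\geq1$. So each generator $a$, $b_r$ or $y_k$ maps to a power of $V$ times a single generator of the form $c_r$, $d$ or $x_k$, and these targets are distinct. All other generators are cycles modulo $U$. The same argument applies modulo $V$, with $b$ and $c$ exchanged.

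Now suppose that $t_s\leq1$ for all $s$. Strings and bands of rank one have simplified bases, so it suffices to exclude a band $G$ of rank $r\geq2$ in $C/WC$. The complex $G_s$ has one copy of $\F^r$ for each vertex. It retains the vertical arrows with both ends in $A\leq s$ and the horizontal arrows with both ends in $A\geq s$.

Let $s+1$ be the largest Alexander grading of a vertex of $G$, attained at $p$. The vertical arrow at $p$ is absent from $G_s$. Let $p'$ be the horizontal neighbour of $p$, and $p''$ the vertical neighbour of $p'$.
\begin{itemize}
\item If $A(p')<s$, then $p$ is a connected component of $G_s$.
\item If $A(p')=s$ and $A(p'')<s$, then $\{p,p',p''\}$ is a connected component of $G_s$.
\item Otherwise $A(p')=s$ and $A(p'')=s+1$. The arrows $p''\to p'\to p$ then contribute a non-zero multiple of $UV$ to $\partial^2$ in $C$. As $C$ is reduced, this could be cancelled only by a horizontal arrow out of $p''$ followed by a vertical arrow. But horizontal arrows raise $A$, and $p''$ is a highest vertex of $G$. So this case does not occur.
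\end{itemize}
Thus $G_s$ has a component of Euler characteristic $\pm r$. The vertices of $G$ alternate in parity, so $G_s$ has Euler characteristic zero. Hence $\dim H_*(G_s)\geq2r\geq4$. This contradicts $\dim H_*(C_s/WC_s)=1+2t_s\leq3$.

The last statement follows from the dichotomy in the proof of Corollary~\ref{low}.
\end{proof}

\begin{corollary}\label{modUV}
Let $C$ and $C'$ be symmetric knot-like complexes with $C/WC\simeq C'/WC'$. If $C$ has height at most $4$, then $C\simeq C'$. The corresponding statement in height $6$ is false.
\end{corollary}

\begin{proof}
By Lemma~\ref{structure} the two complexes have the same height. If it is at most $4$, both come from lists without shapes, and we must recover the list from the reduction.

In the model~\eqref{reducedchain} the reduction consists of one string and one band for each closed chain. Each of these bands has just one generator which is the source of two arrows, so it is not periodic and is indecomposable. It determines the length and bigrading of its chain.

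Read the string starting from the generator which meets no horizontal arrow. A graft of length $\ell$ at a corner in Alexander grading $s$ replaces that corner by a stretch of $2\ell+1$ generators. This stretch begins in grading $s+1$, ends in grading $s-1$, and oscillates between these two values, descending $\ell$ times. Every step of the string outside these stretches increases $A$. So the descents determine the grafts. Collapsing each stretch to one vertex recovers the Alexander gradings of the corners, and hence $I$.

For height $6$, let $I=(U^6,U^3V,UV^3,V^6)$, which gives the staircase of $T(4,5)$. Its middle corner $y_2$ has position $(3,3)$. Add four generators with $d$ even and in position $(2,2)$, and with
\[
\partial a=U^2b+V^2c,\qquad\partial b=V^2d,\qquad\partial c=U^2d,\qquad\partial d=0.
\]
For $\varepsilon\in\F$, let $C_\varepsilon$ be the complex in which $\partial y_2=V^2x_1+U^2x_2+\varepsilon UVd$. Both complexes are symmetric, and they agree modulo $W$. Each is a resolution of its homology, with $T=\F[S]$ for the even shape $S=\{2,3\}^2$ and with $u_2=\varepsilon e_{(3,3)}$. So both have height $6$. The run $\{y_2\}$ is admissible, and it is marked exactly when $\varepsilon=1$. By Lemma~\ref{markings}, $C_0\not\simeq C_1$.
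\end{proof}

We finish with connected sums.

\begin{proposition}\label{trefoil}
Let $K$ be an $L$-space knot with $\cCFK(K)\simeq\St(J)$. Then $\cCFK(T(2,3)\#K)$ is obtained from $\St(\m J)$ by adding one chain of length one for each corner $y_k$ of $\St(J)$, with $e_1$ even and in the position of $y_k$. The chain is grafted, at a corner of type $y$, if $h_k\geq2$ and $v_k\geq2$. Otherwise it is a box.

In particular, $\cCFK(T(2,3)\#T(4,5))$ is the direct sum of an almost staircase of type $2$ and two boxes.
\end{proposition}

\begin{proof}
The complex is $\St(\m)\otimes_R\St(J)$. For $i\geq1$ we have $\Tor_i(\m,J)=\Tor_{i+1}(\F,J)=0$, so its homology is $M=\m\otimes_RJ$. There is an exact sequence
\[
0\to\Tor_1(\F,J)\to\m\otimes_RJ\to\m J\to0.
\]
Thus $I=\m J$ and $\m T=0$. If $w_k$ is the monomial in the position of $y_k$, then $T$ has the basis
\[
\tau_k=U\otimes(w_k/U)+V\otimes(w_k/V).
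\]
These elements lie in distinct Alexander gradings, so all chains have length one. They are even, so no chain is grafted at a corner of type $x$.

By the proof of Lemma~\ref{chains}, the chain of $\tau_k$ is grafted at a corner of type $y$ exactly when $\tau_k$ vanishes in $M/\m M=(\m/\m^2)\otimes_\F(J/\m J)$. This happens exactly when neither $w_k/U$ nor $w_k/V$ is a minimal generator of $J$, that is, when $h_k,v_k\geq2$. For $T(4,5)$ the pairs $(h_k,v_k)$ are $(3,1)$, $(2,2)$ and $(1,3)$.
\end{proof}

\begin{proposition}\label{composite}
If $\rank\widehat{\HFK}(K_i)=r_i$, then $K_1\#K_2$ has height at least $(r_1-1)(r_2-1)/2$. Equality holds when $K_1=T(2,3)$ and $K_2$ is an $L$-space knot.
\end{proposition}

\begin{proof}
Let $C=\cCFK(K_1\#K_2)$, with homology $M$ and height $m$. There is an exact sequence
\[
0\to M/UM\to H_*(C/UC)\to\ker(U|_T)\to0,
\]
in which the map onto $\ker(U|_T)$ reverses parity. So the odd part of $H_*(C/UC)$ has dimension
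\[
\dim T_{\mathrm{odd}}/UT_{\mathrm{odd}}+\dim\ker(U|_{T_{\mathrm{even}}})=\dim T/UT\leq\dim T/WT=m/2.
\]

On the other hand, the $\F[V]$-module $H_*(\cCFK(K_i)/U)$ has $(r_i-1)/2$ cyclic torsion summands. By the K\"unneth theorem, a choice of one such summand for each $i$ contributes a non-zero tensor product and a non-zero $\Tor_1$ to $H_*(C/UC)$. These have opposite parities. Hence the odd part has dimension at least $(r_1-1)(r_2-1)/4$, which proves the inequality.

If $K_1=T(2,3)$ and $K_2$ is an $L$-space knot, then Proposition~\ref{trefoil} gives $(r_2-1)/2$ chains of length one. The height is therefore $r_2-1$.
\end{proof}

\end{document}
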